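\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,tikz}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\map}{\mathrm{Map}}
\newcommand{\fun}{\mathrm{Fun}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\fac}{\mathrm{fac}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
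\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A necklace theorem for iterated Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $d$-uple Segal space generated by an arbitrary $d$-uple simplicial space, and hence every colimit of $d$-uple Segal spaces, by a single colimit over a poset of covered composable pasting shapes. We then show that all tilings of a box, pinwheels included, have canonical composites in $(\infty,d)$-categories and in $\infty$-equipments. Finally, we disprove Ruit's conjecture that the categorical nerve of a pasting shape is gaunt.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cells of a $d$-uple category are shaped like boxes and can be composed in $d$ directions. If such a structure is given by generators and relations, its cells can be drawn. A cell is a box that has been repeatedly cut in two, with generators written on the pieces, and the relations say when two pictures agree.

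The homotopy coherent counterparts of $d$-uple categories are the \emph{$d$-uple Segal spaces} \cite{Hau}. They include double $\infty$-categories, as well as the $d$-fold Segal spaces that model $(\infty,d)$-categories. In this setting, a presentation is a $d$-uple simplicial space $X$. The structure that it presents is its image under the localization
$$
L : \fun(\Delta^{\op,\times d},\Spc) \rightarrow \Cat^d(\Spc).
$$
Every colimit of $d$-uple Segal spaces is obtained by applying $L$ to a levelwise colimit. One would therefore like to know the spaces of cells of $LX$.

For $d=1$, the answer is the \emph{necklace formula} of Dugger and Spivak \cite{DS}, in the form given by Barkan and Steinebrunner \cite{BS}: the space $(LX)_1$ is the colimit of the spaces $\map(N,X)$, where $N$ runs over strings of simplices. Barkan and Steinebrunner also treat those $X$ that satisfy the constancy conditions of a $d$-fold Segal space. For these, it suffices to apply the necklace formula once in each direction. This fails without the constancy conditions. Already for $d=2$, no finite iteration of the one-dimensional formula computes $L$ (Remark~\ref{rem.iteration}).

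\emph{Pasting theorems} compute colimits of a special kind, for which the answer is discrete. For globular diagrams, the theorem of Power \cite{Pow} has $\infty$-categorical versions due to Hackney, Ozornova, Riehl and Rovelli \cite{HORR}, Campion \cite{Cam} and Chanavat \cite{Cha}. For box-shaped diagrams, Ruit \cite{Rui} extended the general associativity theorem of Dawson and Par\'e \cite{DP} to $d$-uple Segal spaces. He showed that the nerve of a locally composable pasting shape is the colimit of the nerves of the members of any covering and their intersections. It follows that a diagram shaped like the left picture below has an essentially unique composite. The \emph{pinwheel} on the right has no composite in general.
\[
\begin{tikzpicture}[scale=.6]
\draw (0,0) rectangle (3,3);
\draw (0,2)--(3,2) (1,2)--(1,3) (2,0)--(2,2) (2,1)--(3,1);
\draw (6,0) rectangle (9,3);
\draw (6,1)--(8,1) (8,0)--(8,2) (7,2)--(9,2) (7,1)--(7,3);
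\end{tikzpicture}
\]

This leaves three questions. Do composable diagrams account for all cells, and all higher homotopies between cells, in an arbitrary colimit? Can the remaining tilings be composed in the structures that motivated \cite{Rui}, namely $(\infty,d)$-categories and $\infty$-equipments? And does a pasting shape generate a gaunt $d$-category, as conjectured in \cite[Section 5]{Rui}? The purpose of this paper is to answer all three.

\subsection*{Content of the paper}
After the preliminaries in Section~\ref{sec.prelim}, we introduce \emph{tilings} and \emph{mosaics} in Section~\ref{sec.mosaics}. A mosaic $M$ is a tiling together with a covering by boxes, and it has a nerve $[M]$. The composable mosaics are our $d$-dimensional necklaces.

\begin{thmintro}[The necklace theorem]\label{intro.A}
For every $d$-uple simplicial space $X$, composition induces an equivalence
$$
\colim_{M}\, \map([M],X) \xrightarrow{\ \simeq\ } (LX)_{1,\dotsc,1},
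$$
where $M$ runs over the composable mosaics of the cube $[0,1]^d$, ordered by reverse inclusion. The cells of lower dimension are computed in the same way by the faces of the cube.
\end{thmintro}

This is Theorem~\ref{thm.necklace}, proven in Section~\ref{sec.proof}. The formal part of the proof follows the pattern of \cite{BS}. The new difficulty is that necklaces meet in points, whereas mosaics meet in mosaics, so that a colimit has to be commuted with a pullback over another colimit. We do this by attaching collars of identity cells, as one does for manifolds in the study of cobordism categories.

In Section~\ref{sec.general} we use collars again to treat the tilings that are not composable.

\begin{thmintro}[The general composition theorem]\label{intro.B}
Let $X$ be a $d$-uple Segal space with factorizations, for instance a $d$-fold Segal space or, if $d=2$, an $\infty$-equipment. Then the map
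$$
X_{1,\dotsc,1} \rightarrow \colim_I\, \map([I],X)
$$
is an equivalence, where $I$ runs over all tilings of the cube. Consequently, there is a contractible space of ways to assign composites to all tilings, coherently with respect to subdivision.
\end{thmintro}

The precise statement is Theorem~\ref{thm.general}. The idea of composing pinwheels by factoring cells is due to Dawson and Par\'e \cite{DP}, who worked with strict double categories; see also \cite{Mye, Del} for the strict two-dimensional theory. For $(\infty,2)$-categories, composites of tilings can also be obtained from \cite{HORR}. In higher dimensions, the theorems of \cite{Cam, Cha} concern diagrams whose shapes are strict computads. The last result, proven in Section~\ref{sec.nerve}, shows that box-shaped diagrams need not be of this kind.

\begin{thmintro}\label{intro.C}
Ruit's conjecture is false for every $d\geq 2$, and it is false for composable pasting shapes for every $d \geq 3$. Every finite connected homotopy type occurs as a component of the space of objects of the categorical nerve of some composable pasting shape.
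\end{thmintro}

\subsection*{Conventions}
We use the language of $\infty$-categories \cite{HTT} and write $\Spc$ for the $\infty$-category of spaces. Presheaves take values in $\Spc$, and all limits and colimits are $\infty$-categorical. We write $|{-}|$ for classifying spaces and for geometric realizations. A functor is a \emph{weak equivalence} if it induces an equivalence of classifying spaces.

\section{Preliminaries}\label{sec.prelim}

\subsection{Iterated Segal spaces}
A $d$-uple simplicial space $X$ is a \emph{$d$-uple Segal space} if it satisfies the Segal condition in each variable. It is a \emph{$d$-fold Segal space} if, in addition, $X_{1,\dotsc,1,0,\bullet,\dotsc,\bullet}$ is constant for each position of the zero.

The $d$-uple Segal spaces are the local objects for the inclusions
\begin{equation}\label{eq.gen}
A \subset \Delta[n_1,\dotsc,n_d], \qquad 1\leq a\leq d,\quad 0<k<n_a,
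\end{equation}
where $A$ consists of the simplices whose $a$th component has image in $\{0,\dotsc,k\}$ or in $\{k,\dotsc,n_a\}$. The maps inverted by $L$ are called \emph{Segal equivalences}. They form the strongly saturated class generated by these inclusions \cite[Proposition 5.5.4.15]{HTT}.

\subsection{Classifying spaces}
The colimit of a presheaf $F$ on a poset $P$ is the classifying space of its \emph{category of elements}, the right fibration over $P$ whose objects are the pairs $(p,x)$ with $x\in F(p)$. A subposet $P'\subset P$ is \emph{coreflective} if below each element of $P$ there is a largest element of $P'$. In that case $P'^{\op}\subset P^\op$ is cofinal, so restricting to $P'$ does not change the colimit of $F$.

We use Quillen's Theorem B \cite{Qui} in the following standard form.

\begin{lemma}\label{lem.B}
Let $\cE\rightarrow \cB$ be a cocartesian fibration whose transport functors are weak equivalences. Then $|\cE\times_\cB \cB'|\simeq |\cE|\times_{|\cB|}|\cB'|$ for every functor $\cB'\rightarrow\cB$.
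\end{lemma}
\begin{proof}
The functor $y\mapsto|\cE_y|$ inverts all arrows, so it corresponds to a map of spaces $T\rightarrow|\cB|$. The colimit of its restriction to $\cB'$ is both $|\cE\times_\cB\cB'|$ and $T\times_{|\cB|}|\cB'|$. Taking $\cB'=\cB$ gives $T\simeq|\cE|$.
\end{proof}

\subsection{Presheaves on grids}
We will give all simplices real coordinates. This is a variant of Segal's unravelling of a category \cite{Seg}.

\begin{definition}
A \emph{box} is a product $b=b_1\times\dotsb\times b_d\subset\R^d$ of non-empty compact intervals, which may be points. A \emph{grid} is a tuple $\sigma=(\sigma_1,\dotsc,\sigma_d)$ of non-empty finite subsets of $\R$. Grids form a poset $\cG_d$ under componentwise inclusion.

The \emph{boxes of $\sigma$} are the boxes $b$ such that the endpoints of $b_a$ lie in $\sigma_a$ for all $a$. We write $\square[\sigma]$ for the set of these, and $\bar\sigma$ for the largest one, the \emph{hull} of $\sigma$. We identify a box with the grid of its endpoints, so that $\square[b]$ is the set of \emph{faces} of $b$, including $b$ itself.
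\end{definition}

Restriction along the evident functor $\cG_d\rightarrow\Delta^{\times d}$ turns a $d$-uple simplicial space $X$ into a presheaf $UX$ on $\cG_d$. We write $X_\sigma$ for its values. For instance, $X_{[0,1]^d}=X_{1,\dotsc,1}$. The presheaf represented by $\sigma$ is denoted by $h_\sigma$. When a direction $a$ and $t\in\sigma_a$ are given, we write $\sigma_{\leq t}$, $\sigma_{=t}$ and $\sigma_{\geq t}$ for the grids obtained by imposing the indicated condition on $\sigma_a$.

\begin{definition}
A presheaf $Y$ on $\cG_d$ is \emph{Segal} if
$$
Y(\sigma)\rightarrow Y(\sigma_{\leq t})\times_{Y(\sigma_{=t})}Y(\sigma_{\geq t})
$$
is an equivalence for all $\sigma$, $a$ and $t\in\sigma_a$. A map of presheaves on $\cG_d$ is a \emph{Segal equivalence} if it induces equivalences on mapping spaces into all Segal presheaves.
\end{definition}

Thus $X$ is a $d$-uple Segal space if and only if $UX$ is Segal.

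\begin{lemma}\label{lem.outer}
Let $\sigma$ be a grid and $a$ a direction.
\begin{enumerate}
\item For $s\leq t$ in $\sigma_a$, the inclusion $h_{\sigma_{\leq t}}\cup h_{\sigma_{\geq s}}\subset h_\sigma$ is a Segal equivalence.
\item Let $\partial h_\sigma\subset h_\sigma$ consist of the subgrids whose hull differs from $\bar\sigma$. If $\sigma_a$ has at least three elements, this inclusion is a Segal equivalence.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows by splitting both $\sigma$ and $\sigma_{\geq s}$ at $t$ and pasting pullback squares.

For (2), let $B\subset h_\sigma$ be the union in (1), where $s$ and $t$ are the second smallest and second largest elements of $\sigma_a$. Consider the subgrids $\gamma\subset\sigma$ with $\gamma_a=\sigma_a$ and $\bar\gamma\neq\bar\sigma$, and let $C$ be the union of the $h_\gamma$. Then $\partial h_\sigma=B\cup C$. Each grid in $C$ lies in a least such $\gamma$, so $C=\colim_\gamma h_\gamma$. Hence $B\cap C\rightarrow C$ is the colimit of the maps $B\cap h_\gamma\rightarrow h_\gamma$, which are Segal equivalences by (1). So its pushout $B\rightarrow\partial h_\sigma$ is a Segal equivalence, and we conclude by (1) and 2-out-of-3.
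\end{proof}

\begin{proposition}\label{prop.U}
The functor $U$ preserves Segal equivalences.
\end{proposition}
\begin{proof}
Since $U$ preserves colimits, it suffices to treat an inclusion \eqref{eq.gen}. Let $P$ be the poset of elements of $Y=U\Delta[n_1,\dotsc,n_d]$. An element consists of a grid $\sigma$ and monotone maps $f_i:\sigma_i\rightarrow[n_i]$. We say that it \emph{jumps} if there are consecutive $u<v$ in $\sigma_a$ with $f_a(u)<k<f_a(v)$. Let $P'\subset P$ consist of the elements that do not jump.

For every $e\in P$, the poset $P'_{\geq e}$ is weakly contractible. This is clear if $e\in P'$. If $e$ jumps at $u<v$, consider the extensions of $e$ that add a non-empty finite subset of $(u,v)$ to $\sigma_a$, with value $k$. These form a directed coreflective subposet of $P'_{\geq e}$.

It follows that $Y\simeq\colim_{(\sigma,f)\in P'}h_\sigma$. By universality of colimits, $UA\rightarrow Y$ is the colimit of its pullbacks to these $h_\sigma$. Each pullback is an identity or an inclusion as in Lemma~\ref{lem.outer}(1), where $s$ and $t$ are the extreme points of $f_a^{-1}(k)$.
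\end{proof}

\section{Mosaics and their nerves}\label{sec.mosaics}

We now introduce our shapes, establish their basic properties and state the main theorems. We write $b^\circ$ for the relative interior of a box $b$. If $b_a=[u,v]$ and $u<t<v$, then the hyperplane $x_a=t$ \emph{cuts} $b$ into two closed halves, and $b$ is called their \emph{join}. The closure of a set $M$ of boxes under joins is denoted by $\gen M$. If $M$ is closed under faces, then so is $\gen M$. The \emph{$a$-coordinates} of $M$ are the endpoints of the intervals $b_a$ for $b\in M$.

\begin{definition}
Let $I$ be a finite set of boxes that is closed under faces and joins. A \emph{cell} of $I$ is a box of $I$ that is not the join of two boxes of $I$. We call $I$ a \emph{tiling} if its cells have pairwise disjoint interiors.

A \emph{mosaic} is a subset $M$ of a tiling $I$ that contains all cells of $I$, and that contains every box of $I$ lying in a box of $M$. In this case $I=\gen M$. We say that $M$ is a mosaic \emph{of the box $b$} if the union of its boxes is $b$. It is \emph{composable} if moreover $b\in\gen M$.
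\end{definition}

Every tiling is a mosaic. Tilings and mosaics play the roles of the locally composable pasting shapes and their coverings in \cite{Rui}. We will not need a precise comparison.

\begin{example}
The set $\square[\sigma]$ is a composable tiling of $\bar\sigma$. We call $\square[b]$ the \emph{trivial} tiling of $b$.

Suppose that $b$ is divided in any way into finitely many boxes of the same dimension, and let $\sigma$ be the grid of all their coordinates. These tiles, together with the boxes of $\sigma$ in their boundaries, generate a tiling of $b$ under joins. It is composable precisely when the tiles can be separated by repeatedly cutting boxes in two. For the pinwheel this is not possible.
\end{example}

\begin{construction}
Let $M$ be a mosaic. We write $\Gamma M$ for the set of grids $\sigma$ with $\square[\sigma]\subset M$, viewed as a subobject of the terminal presheaf on $\cG_d$. As in \cite{Rui}, the \emph{nerve} $[M]$ is the $d$-uple simplicial set whose simplices are the tuples of monotone maps $[n_a]\rightarrow\R$ whose images form a grid in $\Gamma M$. Each simplex lies in a least such grid, so $[M]$ is the colimit of the representables $[\square[\sigma]]$ for $\sigma\in\Gamma M$. Hence, for a $d$-uple simplicial space $X$,
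$$
X(M):=\map([M],X)\simeq\lim_{\sigma\in(\Gamma M)^\op}X_\sigma\simeq\map(\Gamma M,UX).
$$
We call this the space of \emph{labellings} of $M$.
\end{construction}

\begin{example}
For $d=1$, a composable mosaic is a finite set of points with a family of intervals between them, which contains the gaps and is closed under subintervals. If its maximal intervals meet only in endpoints, then its nerve is a necklace.
\end{example}

We call a subset of $\R^d$ \emph{saturated} for a tiling $I$ if it is a union of interiors of cells. Saturated sets are closed under intersections. If $b$ is the join of $b'$ and $b''$, then $b^\circ$ is the union of the interiors of $b'$, $b''$ and $b'\cap b''$. By induction, the interior of every box of $I$ is saturated, and therefore so is every box of $I$.

\begin{lemma}\label{lem.sat}
Let $I$ be a tiling and $b\in I$.
\begin{enumerate}
\item Every saturated box $c\subset b$ belongs to $I$. In particular, $I$ is closed under non-empty intersections.
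\item There is a largest grid $g(b)\in\Gamma I$ with hull $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (1) by induction on $b$. We may assume that $c$ lies in no proper face of $b$, so that it meets $b^\circ$. If $b$ is a cell, then $c=b$. Otherwise $b$ is a join of $b',b''\in I$. Then either $c$ lies in one of these, or it is the join of the saturated boxes $c\cap b'$ and $c\cap b''$. In both cases $c\in I$ by induction.

For (2), let $g(b)_a$ consist of the endpoints of $b_a$ and of all $t$ such that $x_a=t$ cuts $b$ into two boxes of $I$. Every box of $g(b)$ is an intersection of such halves and of faces of $b$, so it lies in $I$ by (1). Every grid in $\Gamma I$ with hull $b$ is contained in $g(b)$.
\end{proof}

The following is Ruit's pasting theorem \cite{Rui} in our setting. We include a proof because our definitions differ from his.

\begin{proposition}\label{prop.pasting}
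For every mosaic $M$, the inclusion $\Gamma M\subset\Gamma\gen M$ is a Segal equivalence. In particular, $X(\gen M)\simeq X(M)$ for every $d$-uple Segal space $X$.
\end{proposition}
\begin{proof}
Note that $\Gamma M$ consists of the grids in $\Gamma\gen M$ whose hull is in $M$. Let $b$ be a minimal box in $\gen M\setminus M$. Then $M'=M\cup\{b\}$ is a mosaic, and
$$
\Gamma M'=\Gamma M\cup h_{g(b)},\qquad \Gamma M\cap h_{g(b)}=\partial h_{g(b)}.
$$
Since $b$ is not a cell, some $g(b)_a$ has at least three elements. By Lemma~\ref{lem.outer}(2), the inclusion $\Gamma M\subset\Gamma M'$ is a Segal equivalence. We reach $\gen M$ after finitely many such steps.
\end{proof}

\subsection{Operations on mosaics}
For $Z\subset\R^d$, we write $M|Z$ for the set of boxes of $M$ that lie in $Z$. If $M$ is a mosaic, then so is $M|Z$, and $\gen{M|Z}=\gen M|Z$. We need two further operations.

\begin{lemma}[Gluing]\label{lem.glue}
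Let $H$ be a hyperplane $x_a=t$, with closed half-spaces $H'$ and $H''$ in either order. Let $M'$ and $M''$ be mosaics lying in $H'$ and $H''$, such that $M''|H\subset M'|H$. Then $M'\cup M''$ is a mosaic, and
$$
X(M'\cup M'')\simeq X(M')\times_{X(M''|H)}X(M'')
$$
for every $d$-uple simplicial space $X$.
\end{lemma}
\begin{proof}
Put $I'=\gen{M'}$ and $I''=\gen{M''}$, so that $I''|H\subset I'$. Let $I$ consist of the boxes of $I'$, the boxes of $I''$ not contained in $H$, and the boxes that $H$ cuts into a box of $I'$ and a box of $I''$.

Let $c$ be a join of two boxes of $I$. If $c\subset H'$, then both lie in $I'$. If $c\subset H''$ and $c\not\subset H$, then both lie in $I''$. If $H$ cuts $c$, then each half of $c$ is one of the two boxes, a half of one of them, or a join of such, and so lies in $I'$ or $I''$ respectively. Thus $c\in I$, and $I=\gen{M'\cup M''}$. Each cell of $I$ is a cell of $I'$, or a cell of $I''$ whose interior misses $H'$. So $I$ is a tiling whose cells lie in $M'\cup M''$.

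Suppose that $c\in I$ lies in a box $e$. If $e\in M'$, then $c\in I'$ and so $c\in M'$. If $e\in M''$ and $c\not\subset H$, then $c\in M''$ in the same way. If $e\in M''$ and $c\subset H$, then $c$ lies in the face $e\cap H\in M'$. Hence $M'\cup M''$ is a mosaic.

Finally, let $\sigma\in\Gamma(M'\cup M'')$. If $\bar\sigma\subset H'$, then $\sigma\in\Gamma M'$. Otherwise $\bar\sigma\subset H''$, and each box of $\sigma$ is a face of a box of $\sigma$ that does not lie in $H$. Then $\sigma\in\Gamma M''$. So $\Gamma(M'\cup M'')$ is the union of $\Gamma M'$ and $\Gamma M''$, whose intersection is $\Gamma(M''|H)$.
\end{proof}

\begin{construction}[Doubling]\label{con.double}
Fix a direction $a$ and $s<t$, and let $M$ be a mosaic with no $a$-coordinate in $[s,t)$. Let $\rho$ be the monotone self-map of $\R\setminus(s,t)$ that sends $s$ to $t$ and fixes all other points. We apply it to the $a$-coordinates of boxes and put
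$$
M^+=\{b\mid\rho(b)\in M\}\supset M.
$$
The map $\rho:[M^+]\rightarrow[M]$ is a retraction of the inclusion. It gives a section $\rho^*:X(M)\rightarrow X(M^+)$ of the restriction map, naturally in $M$. Informally, $\rho^*$ thickens the part of a diagram that lies on $x_a=t$ to a layer of identity cells.
\end{construction}

\begin{lemma}\label{lem.double}
The set $M^+$ is a mosaic, and $\gen{M^+}=\gen M^+$.
\end{lemma}
\begin{proof}
Put $I=\gen M$. Then $I^+$ is closed under faces and joins. A decomposition of $\rho(b)$ as a join in $I$ lifts to $b$, so every cell of $I^+$ lies over a cell $c$ of $I$. If $c_a=\{t\}$, the possible cells over $c$ have $a$th factor $\{s\}$, $[s,t]$ or $\{t\}$. If $c_a=[u,t]$ with $u<t$, the only one has $a$th factor $[u,s]$. In all other cases the only one is $c$.

Choose a continuous monotone surjection $\hat\rho:\R\rightarrow\R$ that fixes $t$ and the $a$-coordinates of $I$, and whose only non-trivial fibre is $[s,t]$. The interiors of the listed boxes partition the preimage of $c^\circ$ under $\hat\rho$, applied in direction $a$. So $I^+$ is a tiling. The two conditions for $M^+\subset I^+$ to be a mosaic follow from those for $M\subset I$.
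\end{proof}

\subsection{The necklace theorem}
For a grid $\sigma$, let $\cM(\sigma)$ be the set of mosaics $M$ of $\bar\sigma$ with $\sigma\in\Gamma\gen M$, ordered by inclusion. If $\sigma$ is a box $b$, this is the poset of composable mosaics of $b$. For $M\in\cM(\sigma)$, Proposition~\ref{prop.pasting} provides a natural composition map
$$
X(M)\rightarrow(LX)(M)\simeq(LX)(\gen M)\rightarrow(LX)_\sigma.
$$

\begin{theorem}[The necklace theorem]\label{thm.necklace}
For every $d$-uple simplicial space $X$ and every grid $\sigma$, the composition maps induce an equivalence
$$
\colim_{M\in\cM(\sigma)^\op}X(M)\xrightarrow{\ \simeq\ }(LX)_\sigma.
$$
\end{theorem}

The following two corollaries are immediate.

\begin{corollary}
Let $(X_i)$ be a diagram of $d$-uple Segal spaces. The space of cells of shape $b$ of its colimit in $\Cat^d(\Spc)$ is
$$
\colim_{M\in\cM(b)^\op}\ \lim_{\sigma\in(\Gamma M)^\op}\ \colim_i\,(X_i)_\sigma.
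$$
\end{corollary}

\begin{corollary}
Let $X$ be a $d$-uple simplicial set. Then $(LX)_b$ is the classifying space of the poset of $X$-labelled composable mosaics of $b$. In particular, $LX$ is the strict $d$-uple category presented by $X$ if and only if all components of these posets are weakly contractible.
\end{corollary}

\begin{remark}\label{rem.iteration}
Let $d=2$, and let $L_a$ denote Segalification in direction $a$ only. Start with a square $b_0$, and obtain $b_k$ from $b_{k-1}$ by attaching one tile along the whole right side or the whole top side, alternately. This gives a composable tiling $I$ of $b_n$ whose only two-dimensional boxes are the tiles and the $b_k$. Let $M$ be the smallest mosaic with $\gen M=I$, so that $L[M]=[I]$.

By the one-dimensional necklace formula, every square of $L_aY$ is a composite in direction $a$ of squares of $Y$. So if the image of a map $Y\rightarrow[I]$ contains no $b_j$ with $j\geq k$, then the image of $L_aY$ contains no $b_j$ with $j>k$. At least $n$ applications of $L_1$ and $L_2$ are thus needed to get from $[M]$ to $[I]$. Hence $L$ is not a finite composite of these functors.
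\end{remark}

\subsection{The general composition theorem}
We call a map of simplicial spaces \emph{acyclic} if each of its base changes induces an equivalence on realizations. Acyclic maps are closed under composition and base change. By universality of colimits, it suffices to check the base changes to simplices.

For a Segal space $\cC$, let $\cC^\fac$ be the simplicial space $[n]\mapsto\cC([0]\star[n]\star[0])$. The long edge gives a map to the constant simplicial space $\cC_1$. Its fibre over an arrow is the Segal space of factorizations of that arrow. The next definition is modelled on the Conduch\'e condition; compare \cite[Appendix B.3]{HA}.

\begin{definition}\label{def.fact}
A map $\cC\rightarrow\cD$ of Segal spaces \emph{lifts factorizations} if the map $\cC^\fac\rightarrow\cD^\fac\times_{\cD_1}\cC_1$ is acyclic.

A $d$-uple Segal space $X$ \emph{has factorizations} if for all $1\leq k\leq d$, all boxes $e\subset\R^{k-1}$ and all $n_{k+1},\dotsc,n_d\geq0$, the boundary map
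$$
X_{e,\bullet,n_{k+1},\dotsc,n_d}\rightarrow\lim_{f}X_{f,\bullet,n_{k+1},\dotsc,n_d}
$$
lifts factorizations. Here $f$ runs over the proper faces of $e$.
\end{definition}

If $X$ has factorizations, then so does each $X_{\bullet,\dotsc,\bullet,n}$.

\begin{proposition}\label{prop.examples}
The following have factorizations:
\begin{enumerate}
\item every $d$-fold Segal space;
\item every double $\infty$-category $P:\Delta^\op\rightarrow\Cat_\infty$, viewed as the $2$-uple Segal space $X_{m,n}=\map([n],P_m)$, for which $P_1\rightarrow P_0\times P_0$ is a cartesian fibration.
\end{enumerate}
\end{proposition}

The $\infty$-equipments satisfy the condition in (2); see \cite[Section 3]{Rui2}.

\begin{proof}
The augmented simplicial space $\cC^\fac\rightarrow\cC_1$ has extra degeneracies, so its fibres have contractible realizations. Hence every map to a constant Segal space lifts factorizations. In case (1), all boundary maps have constant target, since a proper face $f$ is a point in some direction.

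In case (2), the only other boundary map is the nerve of a cartesian fibration $p:\cC\rightarrow\cD$. A base change to $\Delta^n$ is given by an arrow $\alpha:x\rightarrow y$ of $\cC$ and a chain of factorizations of $p\alpha$, indexed by $[n]$. It is the nerve of the $\infty$-category of pairs consisting of $i\in[n]$ and a factorization $x\rightarrow z\rightarrow y$ of $\alpha$ over the $i$th member of the chain. The pair with $i=n$ and $z\rightarrow y$ cartesian is a terminal object, so the realization is contractible.
\end{proof}

Let $\cT(b)$ be the poset of all tilings of a box $b$, ordered by inclusion.

\begin{theorem}[The general composition theorem]\label{thm.general}
Let $X$ be a $d$-uple Segal space with factorizations. For every box $b$, the trivial tiling induces an equivalence
$$
X_b\xrightarrow{\ \simeq\ }\colim_{I\in\cT(b)^\op}X(I).
$$
\end{theorem}

\begin{corollary}\label{cor.general}
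For $X$ as above, the space of cocones $(\gamma_I:X(I)\rightarrow X_b)_{I\in\cT(b)^\op}$ that extend the identity on the trivial tiling is contractible. The maps $\gamma_I$ are natural in $X$ and commute with restriction to the faces of $b$. For composable $I$, they are the usual composition maps.
\end{corollary}
\begin{proof}
Such a cocone is a retraction of the equivalence in Theorem~\ref{thm.general}. That equivalence is natural in $X$ and commutes with restriction to faces. If $I$ is composable, then it contains the trivial tiling.
\end{proof}

Some hypothesis on $X$ is necessary. The nerve of the pinwheel is a $2$-uple Segal space with no square that fills its outer boundary, so Corollary~\ref{cor.general} fails for it.

\section{Proof of the necklace theorem}\label{sec.proof}

Fix a $d$-uple simplicial space $X$. For a set $\cA$ of mosaics, ordered by inclusion, let $\cE(\cA)$ be the category of elements of $M\mapsto X(M)$. Its objects are the labelled mosaics $(M,x)$ with $M\in\cA$.

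\begin{definition}
Let $b$ be a box with $b_a=[u,t]$ and $u<t$, and let $H$ be the hyperplane $x_a=t$. Let $\cA$ be a set of mosaics of $b$, and $\cB$ a set of mosaics of $b\cap H$. We call $(\cA,\cB)$ a \emph{collared pair} if the following hold for all $M\in\cA$.
\begin{enumerate}
\item We have $M|H\in\cB$.
\item If $M|H\subset F'\in\cB$, then $M\cup F'\in\cA$.
\item Let $s<t$ be such that $M$ has no $a$-coordinate in $[s,t)$, and let $M^s$ be obtained from $M$ by replacing the $a$-coordinate $t$ by $s$. Then $M^+\in\cA$, and $M^s\cup F^+\in\cA$ for every $F\in\cB$ with $F\subset M|H$.
\end{enumerate}
\end{definition}

The sets in (2) and (3) are always mosaics of $b$, by Lemmas~\ref{lem.glue} and~\ref{lem.double}. The mosaic $F^+$ is a cylinder on $F$ between $x_a=s$ and $x_a=t$. So $M^s\cup F^+$ is $M$ with a collar attached, and it is contained in $M^+$.

The main step of the proof is the following.

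\begin{theorem}\label{thm.collar}
If $(\cA,\cB)$ is a collared pair, then the restriction functor $\cE(\cA)\rightarrow\cE(\cB)$ is a cocartesian fibration whose transport functors are weak equivalences.
\end{theorem}

We postpone its proof and first deduce the necklace theorem.

\begin{lemma}\label{lem.Qsegal}
The presheaf $\sigma\mapsto|\cE(\cM(\sigma))|$, with structure maps given by restriction of mosaics, is Segal.
\end{lemma}
\begin{proof}
Let $t\in\sigma_a$, which we may assume is not an extreme point. Put $\sigma'=\sigma_{\leq t}$, $\sigma''=\sigma_{\geq t}$ and $\tau=\sigma_{=t}$. By Lemma~\ref{lem.glue}, taking unions embeds $\cM(\sigma')\times_{\cM(\tau)}\cM(\sigma'')$ in $\cM(\sigma)$. The image is coreflective, as the largest union below $M$ is $(M|\bar\sigma')\cup(M|\bar\sigma'')$. The description of labellings in Lemma~\ref{lem.glue} then gives a weak equivalence
$$
\cE(\cM(\sigma))\rightarrow\cE(\cM(\sigma'))\times_{\cE(\cM(\tau))}\cE(\cM(\sigma'')).
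$$

The pair $(\cM(\sigma'),\cM(\tau))$ is collared. The only point to check is that $\sigma'\in\Gamma\gen{M^s\cup F^+}$ in (3). A box of $\sigma'$ that misses $H$ lies in $\gen{M^s}$, and one that is contained in $H$ lies in $\gen F$. Any other box of $\sigma'$ is cut by $x_a=s$ into a box of $\gen{M^s}$ and a box of $\gen{F^+}$.

By Theorem~\ref{thm.collar} and Lemma~\ref{lem.B}, the displayed pullback is therefore preserved by classifying spaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.necklace}]
Let $\cM$ be the poset of composable mosaics of all boxes. Consider the map of presheaves on $\cG_d$
$$
Z:=\colim_{(M,x)\in\cE(\cM)}\Gamma M\longrightarrow\colim_{(M,x)\in\cE(\cM)}\Gamma\gen M=:Q.
$$
It is a colimit of Segal equivalences by Proposition~\ref{prop.pasting}, hence a Segal equivalence.

The space $Z(\sigma)$ is the colimit of $X(M)$ over those $M$ with $\sigma\in\Gamma M$. There is a least such $M$, namely $\square[\sigma]$. So the tautological map $Z\rightarrow UX$ is an equivalence.

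The space $Q(\sigma)$ is the colimit of $X(M)$ over those $M$ with $\sigma\in\Gamma\gen M$. Among these, $\cM(\sigma)$ is coreflective, with coreflection $M\mapsto M|\bar\sigma$. These coreflections commute with restriction, so they identify $Q$ with the Segal presheaf of Lemma~\ref{lem.Qsegal}.

The map $UX\rightarrow ULX$ extends uniquely to a map $Q\rightarrow ULX$. On the term indexed by $(M,x)$, this is the unique extension of $x$ to $\Gamma\gen M$. Its value at $\sigma$ is thus the map in the theorem. By Proposition~\ref{prop.U} and 2-out-of-3, it is a Segal equivalence. As its source and target are Segal, it is an equivalence.
\end{proof}

\subsection{Collars}

\begin{proof}[Proof of Theorem~\ref{thm.collar}]
Let $(F,y)\rightarrow(F',y')$ be an arrow of $\cE(\cB)$, so that $F\subset F'$ and $y\simeq y'|F$. The fibre $\cE_y$ consists of the labelled mosaics $(M,x)$ with $M|H=F$, together with an equivalence $x|F\simeq y$. For such $M$, Lemma~\ref{lem.glue} gives
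$$
X(M\cup F')\simeq X(M)\times_{X(F)}X(F').
$$
Moreover, a mosaic contains $M\cup F'$ exactly when it contains $M$ and its restriction to $H$ contains $F'$. Together these say that $(M,x)\rightarrow(M\cup F',x\cup y')$ is a cocartesian lift. It remains to show that the transport functor
$$
f:\cE_y\rightarrow\cE_{y'},\qquad(M,x)\mapsto(M\cup F',x\cup y')
$$
is a weak equivalence.

For $s<t$, let $\cE^s_y\subset\cE_y$ and $\cE^s_{y'}\subset\cE_{y'}$ be the full subcategories of mosaics with no $a$-coordinate in $[s,t)$. Denote the inclusions by $i$ and $i'$. Then $f$ is the filtered colimit of its restrictions $f^s:\cE^s_y\rightarrow\cE^s_{y'}$. We claim that the commutative square $fi=i'f^s$ admits a diagonal filler after passing to classifying spaces.

Write $c(N)=N^s\cup F^+$. This is contained in $N^+$ and restricts to $F$ on $H$. Define
$$
g:\cE^s_{y'}\rightarrow\cE_y,\qquad(N,z)\mapsto\bigl(c(N),\,\rho^*z|c(N)\bigr).
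$$
For $(N,z)\in\cE^s_{y'}$, we have inclusions
\begin{equation}\label{eq.zig1}
N\subset N^+\supset c(N)\cup F'
\end{equation}
of members of $\cA$ that restrict to $F'$ on $H$. We label them all by restricting $\rho^*z$. This gives a zigzag of natural transformations between $i'$ and $fg$. For $(M,x)\in\cE^s_y$, we have inclusions
\begin{equation}\label{eq.zig2}
M\subset M^+\supset c(M)\subset c(M\cup F')
\end{equation}
of members of $\cA$ that restrict to $F$ on $H$. We label them all by restricting $\rho^*(x\cup y')$. This gives a zigzag between $i$ and $gf^s$.

The two homotopies must also be compatible. Apply $f$ to \eqref{eq.zig2}, and take $N=M\cup F'$ in \eqref{eq.zig1}. The result is a closed zigzag in $\fun(\cE^s_y,\cE_{y'})$ based at $fi$, and we need it to be null-homotopic. Every mosaic in this loop is contained in $(M\cup F')^+$, and its labelling is restricted from $\rho^*(x\cup y')$. So the loop extends to a cone whose vertex is the functor
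$$
(M,x)\mapsto\bigl((M\cup F')^+,\rho^*(x\cup y')\bigr).
$$
This proves the claim.

By compactness, every lifting problem of $\partial D^n\subset D^n$ against $|f|$ factors through some $|f^s|$. It has a solution by the claim. Hence $|f|$ is an equivalence.
\end{proof}

\section{Proof of the general composition theorem}\label{sec.general}

We argue by induction on $d$, the case $d=0$ being trivial. Let $X$ be a $d$-uple Segal space with factorizations, and write $b=b'\times b_d$. If $b_d$ is a point, the theorem is the induction hypothesis for $X_{\bullet,\dotsc,\bullet,0}$. So we assume that it is not.

We refer to $d$-coordinates as \emph{heights}. We will first treat diagrams that are stacks of layers, and then show that every diagram can be sliced into layers in a contractible way.

\subsection{Layered mosaics}
For a set $M$ of boxes and a compact interval $J$, possibly a point, put $M/J=\{c\mid c\times J\in M\}$.

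\begin{definition}
A mosaic $M$ of a box $b'\times J_0$ is \emph{layered} if each $M/J$ is either empty or a tiling of $b'$. We write $V(M)$ for its set of heights, and $D(M)=\{J\mid M/J\neq\emptyset\}$.
\end{definition}

The tilings $M/J$ need not be composable. If $M$ is layered and $v\in V(M)$, then $b'\times\{v\}$ is saturated. The interior of each cell thus lies in the hyperplane $x_d=v$ or on one side of it. Lemma~\ref{lem.sat}(1) now gives
\begin{equation}\label{eq.layer}
M/J\subset M/J'\quad\text{whenever $J'\subset J$ has its endpoints in $V(M)$.}
\end{equation}
It follows that $D(M)$ is a one-dimensional mosaic with $\gen{D(M)}=\square[V(M)]$.

For $\sigma\in\cG_1$, let $\cL(\sigma)$ be the poset of layered mosaics $M$ of $b'\times\bar\sigma$ with $\sigma\subset V(M)$. In particular, $\cL(b_d)$ consists of all layered mosaics of $b$.

\begin{proposition}\label{prop.layered}
The trivial tiling induces an equivalence $X_b\rightarrow|\cE(\cL(b_d))|$.
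\end{proposition}
\begin{proof}
Let $\cL$ be the poset of layered mosaics of all boxes $b'\times J_0$. By Proposition~\ref{prop.pasting} in dimension one, the map
$$
Z:=\colim_{(M,x)\in\cE(\cL)}\Gamma D(M)\longrightarrow\colim_{(M,x)\in\cE(\cL)}h_{V(M)}=:Q
$$
is a Segal equivalence of presheaves on $\cG_1$. We show that both are Segal.

The space $Z(\sigma)$ is the colimit of $X(M)$ over those $M$ with $\sigma\in\Gamma D(M)$. Among these are the products $A\times\square[\sigma]$ with $A\in\cT(b')$. They form a coreflective subposet, since by \eqref{eq.layer} the largest one below $M$ has $A=M/\bar\sigma$. By the induction hypothesis,
$$
Z(\sigma)\simeq\colim_{A\in\cT(b')^\op}X_{\bullet,\dotsc,\bullet,\sigma}(A)\simeq X_{b',\sigma}.
$$
This equivalence is induced by the mosaics $\square[b']\times\square[\sigma]$, so it is natural in $\sigma$. Thus $Z\simeq U(X_{b',\bullet})$, which is Segal.

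As in the proof of Theorem~\ref{thm.necklace}, restriction to $b'\times\bar\sigma$ identifies $Q(\sigma)$ with $|\cE(\cL(\sigma))|$. Now apply restriction, gluing or doubling in direction $d$ to layered mosaics. Each non-empty set $M/J$ of the result is such a set for one of the inputs, so the result is layered. Hence $(\cL(\sigma),\cL(\{\max\sigma\}))$ is a collared pair whenever $\sigma$ has at least two elements. The proof of Lemma~\ref{lem.Qsegal} then applies with $\cL$ in place of $\cM$, and shows that $Q$ is Segal.

Therefore $Z\rightarrow Q$ is an equivalence. We conclude by evaluating at $b_d$.
\end{proof}

\subsection{Slicing}

\begin{construction}
Let $I$ be a tiling and $O$ a bounded open interval that contains no height of $I$. Let $W\subset O$ be finite. A \emph{piece} of a box $e=e'\times e_d\in I$ is a box $e'\times J$, where $J\subset e_d$ has its endpoints in $W\cup\partial e_d$. We write $I^W\supset I$ for the closure under joins of the set of all pieces.
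\end{construction}

\begin{proposition}\label{prop.slice}
The set $I^W$ is a tiling, and restriction induces an equivalence
$$
\colim_W X(I^W)\rightarrow X(I),
$$
where $W$ runs over the non-empty finite subsets of $O$, ordered by reverse inclusion.
\end{proposition}
\begin{proof}
Faces of pieces are pieces. A piece of a join is a piece of one of the halves or a join of such pieces. So a cell of $I^W$ is a piece of a minimal box $e\in I$, and $e$ is a cell. If $O\not\subset e_d$, the piece is $e$ itself. Otherwise it is $e'\times J$, where $J$ is a point of $W$ or the interval between two consecutive points of $W\cup\partial e_d$. The interiors of these boxes partition $e^\circ$, so $I^W$ is a tiling.

Any monotone map $W\rightarrow W'$ induces a map $[I^W]\rightarrow[I^{W'}]$ under $[I]$. Hence $W\mapsto X(I^W)$ is the restriction of a simplicial space. For any simplicial space $A$, the canonical map $\colim_WA_W\rightarrow|A|$ is an equivalence. Indeed, both sides preserve colimits, so we may take $A=\Delta^n$. The left side is then the classifying space of the poset of chains in $O\times[n]$, where $(s,i)<(t,j)$ if $s<t$ and $i\leq j$. This is contractible because $O\times[n]$ is directed. So it suffices to show that the map from the simplicial space $X(I^\bullet)$ to the constant one $X(I)$ is acyclic.

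List the cells of $I$ in order of increasing dimension, and let $I_k$ be the restriction of $I$ to the union of the first $k$. Let $e$ be the $k$th cell. Write $E=\square[e]$, and let $\partial E$ be the set of proper faces of $e$. A box of $I_k^W$ that is contained in $e$ and meets $e^\circ$ is an iterated join of pieces of $e$, so it lies in $E^W$. It follows that $I_{k-1}^W\cup E^W$ is a mosaic that generates $I_k^W$, and that each of its grids belongs to $\Gamma I_{k-1}^W$ or to $\Gamma E^W$. Proposition~\ref{prop.pasting} gives
$$
X(I_k^W)\simeq X(I_{k-1}^W)\times_{X((\partial E)^W)}X(E^W).
$$
This holds for empty $W$ as well. Consequently, the map
$$
X(I_k^\bullet)\rightarrow X(I_{k-1}^\bullet)\times_{X(I_{k-1})}X(I_k)
$$
is a base change of
$$
\varphi:X(E^\bullet)\rightarrow X((\partial E)^\bullet)\times_{X(\partial E)}X(E).
$$
By induction on $k$, it suffices to show that $\varphi$ is acyclic.

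If $O\not\subset e_d$, then $\varphi$ is an equivalence. Otherwise, let $\cC\rightarrow\cD$ be the boundary map of Definition~\ref{def.fact} for $k=d$ and the box $e'$. Then
$$
X(E^\bullet)\simeq\cC^\fac,\qquad X((\partial E)^\bullet)\simeq\cD^\fac\times_{\cD_0^2}\cC_0^2,\qquad X(\partial E)\simeq\cD_1\times_{\cD_0^2}\cC_0^2.
$$
So $\varphi$ is the map $\cC^\fac\rightarrow\cD^\fac\times_{\cD_1}\cC_1$, which is acyclic by assumption.
\end{proof}

This allows us to slice only at new heights. To reach the existing ones, we first thicken them.

\begin{construction}\label{con.layer}
Let $S=\{t_0<\dotsb<t_m\}$ with $b_d=[t_0,t_m]$, and let $\cT_S\subset\cT(b)$ consist of the tilings with heights in $S$. For $0<i<m$, choose $s_i\in(t_{i-1},t_i)$. Given $I\in\cT_S$, let $I^+$ be the result of doubling in direction $d$ at all the pairs $s_i<t_i$.

Let $W=(W_i)_{0<i<m}$ be a family of non-empty finite sets $W_i\subset(s_i,t_i)$. We write $\tilde I\supset I^+$ for the result of slicing $I^+$ at all the $W_i$; the order of slicing does not matter. Put $W_0=\{t_0\}$ and $W_m=\{t_m\}$. Let $D$ be the set of intervals whose endpoints both lie in $W_i\cup W_{i+1}$ for some $i$, and define
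$$
M(I,W)=\{c\times J\in\tilde I\mid J\in D\}.
$$
Both $\tilde I$ and $M(I,W)$ are monotone in $I$ and in $W$.
\end{construction}

\begin{lemma}\label{lem.layer}
The set $M(I,W)$ is a layered mosaic of $b$.
\end{lemma}
\begin{proof}
For $r\in b_d$, let $A_r$ be the closure under joins of the set of boxes $c$ such that $c\times J'\in I$ for some $J'\ni r$. If $c$ is a cell of $A_r$ and $J'$ is chosen minimal, then $c\times J'$ is a cell of $I$ whose interior contains $c^\circ\times\{r\}$. Hence $A_r$ is a tiling of $b'$.

Let $\hat\rho$ be a continuous monotone self-map of $b_d$ that fixes $S$ and collapses exactly the intervals $[s_i,t_i]$. For $J\in D$, the image $\hat\rho(J)$ is of the form $\{t_i\}$ or $[t_i,t_{i+1}]$. Choose $\tilde r\in J$ such that $r=\hat\rho(\tilde r)$ lies in the relative interior of $\hat\rho(J)$. We claim that $\tilde I/J=A_r$.

Consider the following property of a box $c\times J''$: if $\tilde r\in J''$, then $c\in A_r$. It holds for the boxes of $I^+$, and it is inherited by pieces and by joins. So $\tilde I/J\subset A_r$. Conversely, let $c\times J'\in I$ with $r\in J'$. Then $\hat\rho(J)\subset J'$, so $c\times J$ is obtained by slicing the box $c\times\hat\rho^{-1}(J')$ of $I^+$. Since $\tilde I/J$ is closed under joins, the claim follows.

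Let $\hat I$ consist of the boxes of $\tilde I$ with heights in $V=\bigcup_iW_i$. It is closed under faces and joins. By the claim, $b'\times\{v\}$ is saturated for $\tilde I$ when $v\in V$. So by Lemma~\ref{lem.sat}(1), the boxes of $\hat I$ can be cut at all heights in $V$. A cell of $\hat I$ is therefore of the form $c\times J$, where $J$ is a point of $V$ or the interval between consecutive points, and $c$ is a cell of the tiling $\tilde I/J$. These boxes have disjoint interiors, so $\hat I$ is a tiling of $b$.

The subset $M(I,W)\subset\hat I$ contains these cells and is closed under passing to smaller boxes of $\hat I$. So it is a mosaic, and it is layered by the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.general}]
Let $\cA$ be the poset of all mosaics of $b$. The inclusion $\cT(b)\subset\cA$ has the left adjoint $M\mapsto\gen M$, and $X(\gen M)\simeq X(M)$. So $\cE(\cT(b))\rightarrow\cE(\cA)$ is a weak equivalence. Together with Proposition~\ref{prop.layered}, this gives an equivalence of pairs
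\begin{equation}\label{eq.pairs}
\bigl(|\cE(\cT(b))|,X_b\bigr)\rightarrow\bigl(|\cE(\cA)|,|\cE(\cL(b_d))|\bigr).
\end{equation}
Let $\alpha$ be a map from $(D^n,\partial D^n)$ to the left pair. It suffices to deform its image in the right pair, through maps of pairs, into $|\cE(\cL(b_d))|$.

By compactness, $\alpha$ factors through $(|\cE(\cT_S)|,X_b)$ for some $S$. We apply Construction~\ref{con.layer}. Let $\tilde\cE$ be the category of elements of the presheaf
$$
(I,W)\mapsto X(I)\times_{X(I^+)}X(\tilde I),
$$
where the pullback is formed along $\rho^*:X(I)\rightarrow X(I^+)$. Let $\tilde\cE_0\subset\tilde\cE$ be the full subcategory where $I$ is trivial.

Apply Proposition~\ref{prop.slice} to each $W_i$ in turn. By universality of colimits, the colimit of the presheaf over $W$ is $X(I)$. Hence
$$
\bigl(|\tilde\cE|,|\tilde\cE_0|\bigr)\rightarrow\bigl(|\cE(\cT_S)|,X_b\bigr)
$$
is an equivalence of pairs, and we may lift $\alpha$ along it.

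An object of $\tilde\cE$ includes a labelling of $\tilde I$ that extends the given labelling of $I$. The inclusions
$$
I\subset\tilde I\supset M(I,W)
$$
therefore define a zigzag of natural transformations between functors $\tilde\cE\rightarrow\cE(\cA)$. The last functor takes values in $\cE(\cL(b_d))$ by Lemma~\ref{lem.layer}. If $I$ is trivial, then $\tilde I=\square[b']\times\square[\bigcup_iW_i]$, and all three mosaics are layered. So the zigzag is the required deformation of pairs.
\end{proof}

\section{The \texorpdfstring{$(\infty,d)$}{(infinity,d)}-categorical nerve}\label{sec.nerve}

In this section, pasting shapes and their composability are meant in the sense of \cite[Section 3]{Rui}. A pasting shape is thus a set of boxes with coordinates in $\mathbb N$ that is closed under faces and joins. Its \emph{categorical nerve} $\{I\}$ is the image of $[I]$ under the left adjoint to the inclusion of the $d$-fold Segal spaces. Ruit conjectured that $\{I\}$ is always complete and discrete, that is, a gaunt $d$-category \cite[Section 5]{Rui}. We test this on the space of objects.

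\begin{lemma}\label{lem.objects}
The space of objects of $\{I\}$ is the realization $|[I]_{0,\bullet,\dotsc,\bullet}|$.
\end{lemma}
\begin{proof}
The functor $Y\mapsto|Y_{0,\bullet,\dotsc,\bullet}|$ has a right adjoint, which sends a space $T$ to $(n_1,\dotsc,n_d)\mapsto T^{n_1+1}$. This is a $d$-fold Segal space, so the functor inverts $[I]\rightarrow\{I\}$. Its value on a $d$-fold Segal space is the space of objects.
\end{proof}

\begin{construction}
Let $G$ be the set of integral boxes in $[0,n_2]\times\dotsb\times[0,n_d]$, where all $n_a\geq1$. Let $Z$ be a union of unit cubes of $G$, of any dimensions. We define
$$
I_Z=\bigl(\square[\{0,2\}]\times G\bigr)\cup\bigl(\square[\{0,1,2\}]\times(G|Z)\bigr).
$$
This is a grid that has been cut along $x_1=1$ over $Z$ and nowhere else. It is closed under faces and joins.
\end{construction}

\begin{proposition}\label{prop.counter}
The pasting shape $I_Z$ is composable, and the space of objects of $\{I_Z\}$ is $\ast\sqcup Z\sqcup\ast$. This space is a retract of the space of objects of the completion of $\{I_Z\}$.
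\end{proposition}
\begin{proof}
We use the terminology of \cite[Section 3]{Rui}. The boxes of $I_Z$ that lie in $x_1=0$, in $x_1=2$, or in a hyperplane $x_a=j$ with $a\geq2$ form an open grid. For each top-dimensional unit cube $q$ of $G$, the restriction of $I_Z$ to $[0,2]\times q$ is a closed grid. It has two top cells if $q\subset Z$ and one otherwise, and its boundary is an open vertebra of the open grid. Adding these closed grids one at a time shows that $I_Z$ is closed admittable.

A closed entire subshape of lower dimension is the restriction of $I_Z$ to one of its boxes $J\times c$. It is a standard grid if $J\neq[0,2]$, and it is of the form $I_{Z\cap c}$ otherwise. So it is admittable too, and $I_Z$ is composable.

The unit cubes in $Z$ form a mosaic that generates $G|Z$, and the realization of its nerve is $Z$. Applying Proposition~\ref{prop.pasting} to constant Segal spaces gives $|[G|Z]|\simeq Z$. Now consider the simplicial space $n\mapsto|[I_Z]_{n,\bullet,\dotsc,\bullet}|$. It lies over $\Delta^2$. The fibre over a simplex is $Z$ if the simplex contains the vertex $1$, and it is a point otherwise. This is the complete Segal space of the $\infty$-category $\cC=\ast\star Z\star\ast$, obtained by adjoining an initial and a terminal object to the space $Z$.

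We view $\cC$ as an $(\infty,d)$-category and obtain a map $\{I_Z\}\rightarrow\cC$. By Lemma~\ref{lem.objects}, it is an equivalence on spaces of objects. Since $\cC$ is complete, it factors through the completion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro.C}]
For $d=3$, take a $1\times3\times3$ grid of columns and cut all but the central one in two. This is $I_Z$ for an annulus $Z$. By Proposition~\ref{prop.counter}, neither $\{I_Z\}$ nor its completion is discrete. For $d>3$, use $Z\times[0,1]^{d-3}$.

For $d=2$, take the pasting shape with vertices $(0,i)$ for $0\leq i\leq3$, and edges $\{0\}\times[i,j]$ for $i\in\{0,1\}$ and $j\in\{2,3\}$. By Lemma~\ref{lem.objects}, the space of objects of its categorical nerve is a circle.

Finally, every finite simplicial complex is homeomorphic to a union $Z$ of faces of a cube. So the last assertion also follows from Proposition~\ref{prop.counter}.
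\end{proof}

Thus box-shaped diagrams in $(\infty,d)$-categories are in general not classified by gaunt $d$-categories. They nevertheless have canonical composites by Corollary~\ref{cor.general}, whether or not the tiling is composable.

\end{document}
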